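\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{K\"ahler manifolds with the homotopy type of a quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a compact K\"ahler manifold homotopy equivalent to the smooth quadric $Q^n$ is biholomorphic to it when $n=2^j+1$ and $j\geq 7$. We also prove that, for every $D$, there are infinitely many odd $n$ such that $Q^n$ is the only compact K\"ahler manifold with its Betti numbers and with degree between $2$ and $D$. Both results come from $2$-adic congruences for the first Chern class.
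\end{abstract}

\section{Introduction}

The problem of recognizing a K\"ahler manifold from its topology goes back to F. Hirzebruch and K. Kodaira \cite{HK}, whose theorem on the projective space was completed by S.-T. Yau \cite{Yau}. For the smooth quadric $Q^n\subset\P^{n+1}$, E. Brieskorn proved in \cite{Br} that a compact K\"ahler manifold diffeomorphic to $Q^n$, with $n$ odd, is biholomorphic to it. These proofs start from the Pontryagin classes.

When only the homotopy type is given, the Pontryagin classes are unknown. For the projective space, T. Fujita \cite{Fu} and A. Libgober and J. Wood \cite{LW} solved the problem up to dimension six, by studying the Riemann--Roch equations one dimension at a time. We refer to the survey by O. Debarre \cite{De} for these computations, and to \cite{LP} for a recent application of the same equations. For the quadric, the three-dimensional case follows from Yau's inequality and the classification of Fano threefolds. We know of no earlier result on homotopy quadrics that covers infinitely many dimensions.

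In this work we prove the homotopy version of Brieskorn's theorem in all dimensions $n=2^j+1$ with $j\geq7$ (Theorem \ref{main}). The only topological data we use are the Betti numbers and the degree, that is, the top self-intersection of the ample generator. Nothing is assumed about torsion or about the fundamental group.

The hypothesis on the degree can also be relaxed. Given $D$, there are infinitely many odd dimensions in which the Betti numbers of the quadric, together with a degree between $2$ and $D$, characterize the quadric (Theorem \ref{bounded}). We do not settle the problem in all odd dimensions.

The method is to expand the $\chi_y$-genus at $y=1$. For $n=2m+1$, the first coefficient is a combination of the binomial coefficients $2^i\binom mi$, with $2$-adically integral weights, up to a small error. When $m$ is highly divisible by $2$, the term $i=0$ dominates, and this term is the product of the degree and the index. In degree two the third coefficient has a similar expression, and it provides the precision needed to conclude.

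\section{Manifolds with the Betti numbers of a quadric}

Throughout, $X$ is a compact K\"ahler manifold of odd dimension $n=2m+1\geq3$ with the Betti numbers of $Q^n$, which are those of $\P^n$. We put $N=n+1$.

The Hodge numbers of $X$ are those of $\P^n$. Hence $X$ is projective, and $H^2(X,\Z)$ modulo torsion is generated by the class $x$ of an ample line bundle $L$. We have $H^*(X,\Q)=\Q[x]/(x^N)$.

\begin{definition}
The \textbf{degree} of $X$ is $d=\int_Xx^n$. The \textbf{index} of $X$ is the integer $c$, of any sign, such that $c_1(X)=cx$ in $H^2(X,\Q)$.
\end{definition}

The degree depends only on the integral cohomology ring. The quadric has degree $2$ and index $n$. We will use two known results. The first one follows from the identity $\int_Xc_1c_{n-1}=n(n+1)^2/2$ of Libgober and Wood \cite{LW}; see also \cite[Section 2]{De}. The second one is the theorem of S. Kobayashi and T. Ochiai \cite{KO}.

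\begin{lemma}\label{known}
a) The index $c$ divides $n(n+1)^2/2$.

b) We have $c\leq n+1$. If $c=n$, then $X$ is biholomorphic to $Q^n$.
\end{lemma}

Let us put the Riemann--Roch equations in a convenient form. In $\Q[[x]]$ we set
$$z=e^{-x},\qquad t=1-z,\qquad T=\frac t2,$$
$$v=\tanh\frac x2=\frac{T}{1-T},\qquad Y=\cosh x-1=\frac{2T^2}{1-2T}=\frac{2v^2}{1-v^2}.$$
We write $T_k$ and $v_k$ for the series obtained from $T$ and $v$ by replacing $x$ with $kx$. The substitution $x\mapsto 2x$ is denoted by $\psi$, so that
$$\psi t=2t-t^2,\qquad \psi T=2T-2T^2,\qquad \psi Y=4Y+2Y^2.$$
We extend the scalars to the field $\Q_2$ of $2$-adic numbers, with valuation $\nu$. For a series $f$ we define
$$\langle f\rangle=\operatorname{Res}_{x=0}\frac{f\,dx}{2v^N}
=[v^n]\frac{f}{1-v^2}=[T^n]\frac{f\,(1-T)^N}{1-2T},$$
where $[v^n]$ and $[T^n]$ denote coefficients. This number depends only on $f$ modulo $x^N$, and it lies in $\Z_2$ when $f\in\Z_2[[T]]$. The expression in $v$ gives
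\begin{equation}\label{binom}
\langle vY^i\rangle=2^i\binom mi .
\end{equation}

Let $x_0=0,x_1,\dots,x_n$ be the Chern roots of the sum of the tangent bundle and a trivial line bundle. Define classes $h$, $F$ and $E_a$ by
$$\prod_i\frac{x_i}{1-e^{-x_i}}=\Big(\frac xt\Big)^Nh,\qquad
\prod_i\frac{x_i/2}{\tanh(x_i/2)}=\Big(\frac x{2v}\Big)^NF,$$
$$\prod_i\Big(1+\sigma\tanh\frac{x_i}2\Big)=\sum_aE_a\sigma^a.$$
We regard $h$ as a polynomial in $t$ of degree at most $n$. All relations involving cohomology classes are understood modulo $x^N$. The class $F$ is even in $x$, and a comparison of the factors gives
\begin{equation}\label{Fh}
F=h^2/\psi h .
\end{equation}

\begin{lemma}\label{RR}
For every odd $a\leq n$ we have $d\,\langle FE_a\rangle=\binom Na$.
\end{lemma}

\begin{proof}
Put $\sigma=(1-y)/(1+y)$. By the Riemann--Roch theorem \cite{Hi},
$$\sum_p\chi(X,\Omega_X^p)\,y^p=\int_X\prod_{i=1}^n\frac{x_i(1+ye^{-x_i})}{1-e^{-x_i}}
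=\Big(\frac{1+y}2\Big)^n\sum_a d\,\langle FE_a\rangle\,\sigma^a.$$
So the numbers $d\langle FE_a\rangle$ are the same for $X$ and for $\P^n$. For $\P^n$ we have $d=1$, $F=1$ and $E_a=\binom Nav^a$. Finally $\langle v^a\rangle=1$ for odd $a\leq n$.
\end{proof}

\begin{example}
For the quadric, the virtual Chern roots are $x$ with multiplicity $n+2$ and $2x$ with multiplicity $-1$. Put
\begin{equation}\label{u}
u=\frac{v_2}{v}=\frac{2}{1+v^2}=1+\frac1{1+Y}.
\end{equation}
Then $2F=u$ and $E_1=(n+2-u)v$. For $n=5$ we find $2FE_1=v(10-3Y+2Y^2+\cdots)$. By (\ref{binom}), the case $a=1$ of Lemma \ref{RR} reads $10-12+8=6$.
\end{example}

\section{A congruence between the degree and the index}

From now on we assume that $n\geq129$ and $d\leq n$. We put
$$j=\nu(n-1),\qquad e=\nu(d),\qquad \lambda=\lfloor\log_2N\rfloor,\qquad K=\Big\lfloor\frac n{e+1}\Big\rfloor+1 .$$
Then $j\leq\lambda$, $e\leq\lambda$ and $K\geq N/(\lambda+1)\geq2\lambda$.

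\begin{theorem}\label{first}
We have $dc\equiv2\pmod{2^j}$.
\end{theorem}

For the proof we approximate the cotangent bundle by a combination of powers of $L$. Put $\varphi=\operatorname{ch}(\Omega^1_X\oplus\mathcal O_X)=\sum_ie^{-x_i}$.

\begin{lemma}\label{approx}
We have $dh\in\Z_2[t]$ and $h\in1+T\Z_2[T]$. There are $\xi_1,\dots,\xi_K\in\Z_2$ such that
$$\eta=\varphi-\sum_k\xi_kz^k\in2^{K-e}\,T^K\Z_2[[T]].$$
They satisfy $\sum\xi_k=N$, $\sum k\xi_k=c$ and
\begin{equation}\label{hprod}
h\equiv\prod_k\Big(\frac{kt}{1-z^k}\Big)^{\xi_k}\pmod{t^K}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the $\Z_2$-subalgebra of $\Q_2[t]/(t^N)$ generated by $t$ and $\varphi$. It is spanned by Chern characters of holomorphic bundles. So for $f\in\mathcal K$ the number
$$\int_Xf\operatorname{Td}(X)=d\,[t^n]\frac{fh}{1-t}$$
is in $\Z_2$. Applying this to the elements $ft^i(1-t)$, we obtain
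\begin{equation}\label{int}
dhf\in\Z_2[t]\quad\hbox{for all }f\in\mathcal K .
\end{equation}

Suppose that $\varphi=\sum\varphi_it^i$ has a coefficient outside $\Z_2$, and let $\varphi_i$ be the first one. Removing the lower terms, we get $f=\varphi_it^i+\cdots\in\mathcal K$. The series $dhf^{e+1}$ starts with $d\varphi_i^{e+1}t^{i(e+1)}$, and $d\varphi_i^{e+1}\notin\Z_2$. By (\ref{int}) we must have $i(e+1)>n$, that is, $i\geq K$.

Since $z,\dots,z^K$ is a basis of $\Z_2[t]/(t^K)$, we can therefore choose the $\xi_k\in\Z_2$ so that $t^K$ divides $\eta$. Then $\sum_ix_i^b=\sum_k\xi_k(kx)^b$ for $0\leq b<K$. This gives the last three relations of the statement.

Now $kx/(1-z^k)=\sum_{b\geq0}(2T_k)^b/(b+1)$ lies in $1+T\Z_2[[T]]$. By (\ref{hprod}), the coefficient of $T^i$ in $h$ is integral for $i<K$. It is also integral for $i\geq K$, because $dh\in\Z_2[2T]$ and $K\geq e$. So $h$ is a unit of $\Z_2[[T]]$. Finally $dh\eta\in t^K\Z_2[t]$ by (\ref{int}), which gives the assertion on $\eta$.
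\end{proof}

Put $u_k=v_k/v$, and define series $\varepsilon_a$ by
$$\sum_a\varepsilon_a\sigma^a=\prod_k(1+\sigma u_k)^{\xi_k}.$$

\begin{lemma}\label{error}
In $\Z_2[[T]]$ we have $E_1\equiv v\varepsilon_1$ modulo $2^{K-e-\lambda}$, and $E_3\equiv v^3\varepsilon_3$ modulo $2^{K-e-\lambda-1}$.
\end{lemma}

\begin{proof}
For a polynomial $f=\sum f_kz^k$ put $S_a(f)=\sum f_kv_k^a$. Modulo $x^N$ this depends only on $f$ modulo $x^N$, and $S_a(\varphi)=\sum_i\tanh^a(x_i/2)$. We claim that $f\in\Z_2[T]$ implies $S_a(f)\in2^{-\lambda}\Z_2[[T]]$ modulo $x^N$.

Since $v_k^a\in\Z[[T_k]]$, it is enough to consider, for $b\leq n$, the sum
$$\sum_kf_kT_k^b=2^{-b}\sum_{i=0}^b(-1)^i\binom bi f(z^i).$$
The series $f(z^i)$ is a polynomial over $\Z_2$ in
$T_i=\sum_{l\geq1}(-2)^{l-1}\binom il T^l$.
As $2^{l-1}/l!\in\Z_2$, each of its coefficients is a polynomial in $i$ over $\Z_2$. The $b$-th difference of such a polynomial is divisible by $b!$. Moreover $b-\nu(b!)$ is the sum of the binary digits of $b$, which is at most $\lambda$. This proves the claim.

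Hence $S_a(\eta)\in2^{K-e-\lambda}\Z_2[[T]]$. The lemma follows from Newton's formulas $E_1=S_1$ and $6E_3=S_1^3-3S_1S_2+2S_3$.
\end{proof}

\begin{lemma}\label{uk}
The series $u_k$ belong to $\Z[[Y]]$. In this ring $u_k\equiv k$ modulo $4$ for odd $k$, and $u_{2i}\equiv iu$ modulo $(4,2Y^2)$ for all $i$. In particular $\varepsilon_a\in\Z_2[[Y]]$.
\end{lemma}

\begin{proof}
For odd $k$, the quotients $\sinh(kx/2)/\sinh(x/2)$ and $\cosh(kx/2)/\cosh(x/2)$ are polynomials over $\Z$ in $2Y=z+z^{-1}-2$, with constant terms $k$ and $1$. So $u_k\in\Z[[2Y]]$. The coefficient of $2Y$ is the even number $-k(k^2-1)/12$, and hence $u_k\equiv k$ modulo $4$. The other assertions follow from $u_{2i}=u\,\psi(u_i)$, from (\ref{u}) and from $\psi Y\in(4,2Y^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
Let $\mathcal A$ be the ring of series $\sum a_iT^i$ with $\nu(a_i)\geq i/2$ for all $i$. By Lemma \ref{approx}, the coefficient of $T^i$ in $h$ has valuation at least $\max(0,i-e)\geq(i-e)/2$. So $dh^2\in\mathcal A$. Since $\psi T\in\mathcal A$, the series $\psi h$ is a unit of $\mathcal A$. By (\ref{Fh}), $dF\in\mathcal A$.

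The class $dF$ is even in $x$, and $Y^i=2^iT^{2i}+\cdots$ is an even element of $\mathcal A$. Removing the lowest term repeatedly, we see that $dF\in\Z_2[[Y]]$ modulo $x^N$. We can then write $dF\varepsilon_1=\sum g_iY^i$, with $g_i\in\Z_2$ and $g_0=dc$.

As $F\in\Z_2[[T]]$, Lemmas \ref{RR} and \ref{error} and formula (\ref{binom}) give
$$N\equiv dc+\sum_{i\geq1}g_i\,2^i\binom mi\pmod{2^{K-\lambda}}.$$
For $i\geq1$, the number $2^i\binom mi=\frac{2^i}{i}\,m\binom{m-1}{i-1}$ lies in $2m\Z_2=2^j\Z_2$. Since $K-\lambda\geq j$ and $N\equiv2$ modulo $2^j$, the theorem follows.
\end{proof}

\begin{corollary}
If $n\equiv1\pmod4$, $n\geq129$ and $d\leq n$, then $d$ is not divisible by $4$.
\end{corollary}

\section{The index in degree two}

For $d=2$, Theorem \ref{first} determines $c$ modulo $2^{j-1}$. This does not separate the index $n$ from the indices $1$ and $(n+1)/2$, which are also allowed by Lemma \ref{known}. We need two more binary digits.

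\begin{theorem}\label{second}
If $n\geq129$, $d=2$ and $j\geq3$, then $c\equiv n\pmod{2^{j+1}}$.
\end{theorem}

\begin{proof}
Here $e=1$, $K=m+1$, $4$ divides $m$, and $m/2\geq\max(32,\lambda+2)$. Theorem \ref{first} gives $c\equiv1$ modulo $4$. We divide the proof into five steps.

\medskip
{\it Step 1:} The polynomial $h$ has a root very close to $t=2$.

The polynomial $2h=2+(c-N)t+\cdots$ is integral, and $c-N$ is odd. By Hensel's lemma,
$$h=(1-t/\theta)\,g,\qquad \nu(\theta)=1,\qquad g\in1+t\Z_2[t].$$
For a root of unity $\zeta\neq1$, let $\mu_\zeta$ be the sum of the $\xi_k$ with $\zeta^k=1$. The right side of (\ref{hprod}) is $\prod_\zeta(1-t/(1-\zeta))^{-\mu_\zeta}$. Taking logarithmic derivatives, we obtain
\begin{equation}\label{logder}
\theta^{-a}+\sum_{\zeta\neq1}\mu_\zeta(1-\zeta)^{-a}\in\Z_2\qquad(1\leq a\leq m).
\end{equation}
The valuation of $1-\zeta$ is $1$ for $\zeta=-1$, it is $1/2$ when $\zeta$ has order four, and it is at most $1/4$ otherwise. Put
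$$\mu=\sum_{2\mid k}\xi_k,\qquad\mu'=\sum_{4\mid k}\xi_k .$$
Multiplying (\ref{logder}) by $2^a$ gives $\nu\big((2/\theta)^a+\mu\big)\geq a/2$. We use this for $a=m-1$ and $a=m$. Since $m$ is even, we get
\begin{equation}\label{theta}
2/\theta\equiv1\quad\hbox{and}\quad\mu\equiv-1\pmod{2^{m/2}}.
\end{equation}
In particular $\theta^{-16}+2^{-16}\mu\in\Z_2$. For $a=16$, the roots of order four contribute $2^{-7}\mu'$ to (\ref{logder}), and the remaining roots contribute a number of valuation at least $-4$. Hence $\mu'\equiv0$ modulo $8$.

\medskip
{\it Step 2:} There is $W_0\in1+4Y\Z_2[[Y]]$ such that $2F\equiv uW_0$ modulo $2^{m/2}\Z_2[[T]]$.

Put $W=g^2/\psi g$. Since $\psi t\equiv t^2$ modulo $2$, we have $W\in1+2t\Z_2[[t]]$. By (\ref{theta}), $h\equiv(1-T)g$ modulo $2^{m/2}\Z_2[[T]]$. So (\ref{Fh}) gives
$$F\equiv\frac{(1-T)^2}{1-2T+2T^2}\,W=\frac W{1+v^2}\pmod{2^{m/2}\Z_2[[T]]}.$$
As $2Y=t^2/(1-t)$, we can write $W=W_0+tW_1$ with $W_0,W_1\in\Z_2[[2Y]]$, and then $W_0\in1+4Y\Z_2[[2Y]]$.

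The involution $x\mapsto-x$ preserves $\Z_2[[T]]$ and fixes $(1+v^2)F$. So it fixes $W$ modulo $(2^{m/2},T^N)$. The difference between $W$ and its image is
$$\frac{4T(1-T)}{1-2T}\,W_1 .$$
Therefore $tW_1=2TW_1$ vanishes modulo $(2^{m/2-1},T^N)$, and the assertion follows from (\ref{u}).

\medskip
{\it Step 3:} Two congruences.

Put $s=1/(1+Y)$, so that $u=1+s$ and $uv^2=1-s$. Consider the elements
$$G_1=(1+s)W_0\varepsilon_1,\qquad G_3=(1-s)W_0\varepsilon_3$$
of $\Z_2[[Y]]$. Their constant terms are $2c$ and $0$. By Lemma \ref{error} and {\it Step 2}, we have $2FE_a\equiv vG_a$ modulo $2^{m/2}\Z_2[[T]]$ for $a=1,3$. Note that $m/2\geq j+2$.

Since $4$ divides $m$, the numbers $2^i\binom mi$ for $i=1,2,3,4$ are congruent modulo $2^{j+2}$ to $2m$, $-2m$, $0$ and $4m$. They are congruent to $0$ for $i\geq5$. Define
$$\Lambda\Big(\sum g_iY^i\Big)=g_1-g_2+2g_4\in\Z/4 .$$
Lemma \ref{RR} and (\ref{binom}) now give, modulo $2^{j+2}$,
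\begin{equation}\label{eq1}
2c+2m\,\Lambda(G_1)\equiv2m+2
\end{equation}
and
$$2m\,\Lambda(G_3)\equiv\binom N3=2m\,\frac{(2m+1)(m+1)}3 .$$
The second congruence means that $\Lambda(G_3)=-1$.

\medskip
{\it Step 4:} Let $\mathfrak b=(4,2Y^2)\subset\Z_2[[Y]]$. There is $\beta\in\Z_2$ such that
\begin{equation}\label{eps}
\varepsilon_1\equiv2-s+2\beta Y,\qquad\varepsilon_3\equiv-s^3+2\beta Y\pmod{\mathfrak b}.
\end{equation}

Indeed, $2u\equiv2Y$ modulo $\mathfrak b$. By Lemma \ref{uk}, the factor $1+\sigma u_k$ is congruent to
$$\begin{array}{ll}
(1+\sigma)\big(1+(k-1)\frac{\sigma}{1+\sigma}\big)&\hbox{if $k$ is odd,}\\[3pt]
(1+\sigma u)\big(1+(i-1)\sigma Y\big)&\hbox{if $k=2i$ with $i$ odd,}\\[3pt]
1+i\sigma Y&\hbox{if $k=2i$ with $i$ even.}
\end{array}$$
In the product, $1+\sigma$ has exponent $N-\mu$ and $1+\sigma u$ has exponent $\mu-\mu'$. By {\it Step 1}, these exponents are $3$ and $-1$ modulo $8$. The eighth powers of both factors are $1$ modulo $(4,\sigma^4)$. So for some $\alpha,\beta\in\Z_2$,
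$$\sum_a\varepsilon_a\sigma^a\equiv\frac{(1+\sigma)^3}{1+\sigma u}\Big(1+\frac{2\alpha\sigma}{1+\sigma}+2\beta\sigma Y\Big)\pmod{(\mathfrak b,\sigma^4)}.$$
The coefficient of $\sigma$ at $Y=0$ gives $c\equiv1+2\alpha$ modulo $4$, so $\alpha$ is even. Finally
$$\frac{(1+\sigma)^3}{1+\sigma u}=1+(2-s)\sigma+(1-s+s^2)\sigma^2-s^3\sigma^3+\cdots,$$
and $1-s+s^2\equiv1$ modulo $Y$. This proves (\ref{eps}).

\medskip
{\it Step 5:} We have $\Lambda(G_1)=\Lambda(G_3)$.

Both $1+s$ and $1-s$ are congruent to $Y$ modulo $(2,Y^2)$. So (\ref{eps}) gives
$$G_1\equiv2+s-s^2+2\beta Y^2,\qquad G_3\equiv s^4-s^3+2\beta Y^2$$
modulo the ideal $(4,2Y^3)$, on which $\Lambda$ vanishes. The values of $g_1-g_2+2g_4$ on $s$, $s^2$, $s^3$ and $s^4$ are $0$, $5$, $21$ and $56$. Hence
$$\Lambda(G_1)=-5+2\beta=35+2\beta=\Lambda(G_3)\quad\hbox{in }\Z/4 .$$

By {\it Step 3} this common value is $-1$. Then (\ref{eq1}) becomes $2c\equiv4m+2=2n$ modulo $2^{j+2}$, which is the statement.
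\end{proof}

\begin{remark}
1) The use of the integrality of the Todd series on a projective space, as in {\it Step 1}, goes back to M. Atiyah and J. Todd \cite{AT}. A $2$-adic study of the signature formula for homotopy projective spaces was made by Y. Kitada and M. Nagura \cite{KN}, in order to restrict the first Pontryagin class.

2) The equation for $E_1$ determines $c$ only up to the term $2^j\beta$. The equation for $E_3$ is what forces $\beta$ to be even.
\end{remark}

\section{K\"ahler homotopy quadrics of dimension $2^j+1$ are quadrics}

\begin{theorem}\label{main}
Let $n=2^j+1$ with $j\geq7$. A compact K\"ahler manifold of dimension $n$, with the Betti numbers of $Q^n$ and of degree two, is biholomorphic to $Q^n$.
\end{theorem}

\begin{proof}
Put $P=2^j$. By Theorem \ref{second}, $c\equiv n$ modulo $2P$. If $c>0$, then $c\leq n+1<2P$ by Lemma \ref{known}. So $c=n$, and $X$ is the quadric.

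Suppose that $c<0$. As $c$ is odd, Lemma \ref{known} gives a negative integer $c'$ with
$$cc'=\frac{(P+1)(P+2)^2}4=\frac{P^3}4+\frac{5P^2}4+2P+1 .$$
Both $c$ and $cc'$ are congruent to $1$ modulo $P$. So $c=1-aP$ and $c'=1-a'P$ for some integers $a,a'\geq1$. Substituting, we find
$$4(a+a'+2)=kP,\qquad\hbox{where }k=4aa'-P-5 .$$
The integer $k$ is positive and congruent to $3$ modulo $4$, so $k\geq3$. On the other hand, $aa'\geq a+a'-1$ gives $P+5+k\geq kP-12$, that is, $(k-1)(P-1)\leq18$. This contradicts $P\geq128$.
\end{proof}

Since the Betti numbers and the degree can be read from the cohomology ring, we obtain:

\begin{corollary}
Let $n=2^j+1$ with $j\geq7$. A compact K\"ahler manifold with the integral cohomology ring of $Q^n$, and in particular one homotopy equivalent to $Q^n$, is biholomorphic to $Q^n$.
\end{corollary}

\section{Manifolds of bounded degree}

In general the Betti numbers do not determine the degree.

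\begin{example}
There are Fano threefolds of degrees $5$ and $22$ with the Betti numbers of $Q^3$; see \cite[Section 4]{De}.
\end{example}

We now show that in many dimensions there is no such example of small degree, whether Fano or of general type.

\begin{theorem}\label{bounded}
For every $D\geq2$ there is $\gamma>0$ with the following property. For all large $B$, there are at least $\gamma B/(\log B)^{5/2}$ odd integers $n\leq B$ such that every compact K\"ahler manifold of dimension $n$, with the Betti numbers of $Q^n$ and with degree $2\leq d\leq D$, is biholomorphic to $Q^n$.
\end{theorem}

We need two classical estimates for the number $\pi(B;q,l)$ of primes up to $B$ in a reduced class $l$ modulo $q$; see \cite[Chapters 5 and 6]{IK}. Write $\phi$ for Euler's function. The Siegel--Walfisz theorem gives $\pi(B;q,l)\sim B/(\phi(q)\log B)$, uniformly for $q\leq(\log B)^2$. The Brun--Titchmarsh inequality gives $\pi(B;q,l)\ll B/(\phi(q)\log B)$ for $q\leq B^{2/3}$.

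\begin{proof}[Proof of Theorem \ref{bounded}]
The implied constants may depend on $D$. Let $A$ be the product of the odd primes up to $D$. Let $M$ be the power of $2$ with
$$(\log B)^{3/2}\leq M<2(\log B)^{3/2}.$$
Consider the primes $p\leq B/2$ such that
$$p\equiv1+M\pmod{2M},\qquad p\equiv1\pmod A,$$
and put $n=2p-1$. Then $2^{\nu(n-1)}=2M$, and $n$ has no prime factor up to $D$. For large $B$ we also have $n\geq\max(129,D)$. By the Siegel--Walfisz theorem, the number of these primes is $\gg B/(M\log B)$.

Call $p$ {\it bad} if $n$ has a divisor $r$, with $1<r\leq\sqrt B$, such that $r\equiv\pm a$ or $ar\equiv\pm1$ modulo $M$ for some odd $a$ with $1\leq a\leq D$.

\medskip
{\it Step 1:} Few of these primes are bad.

A divisor $r$ as above is prime to $2A$ and larger than $D$. It is therefore at least $(M-D)/D$, and it lies in one of at most $4D$ classes modulo $M$. Since $r/\phi(r)\ll\log\log B$, the sum over all possible values of $r$ satisfies
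$$\sum_r\frac1{\phi(r)}\ll\frac{\log B\,\log\log B}{M}=o(1).$$
By the Brun--Titchmarsh inequality, each $r$ divides $2p-1$ for $\ll B/(M\phi(r)\log B)$ of our primes. So the bad primes are $o(B/(M\log B))$ in number, and $\gg B/(\log B)^{5/2}$ primes remain.

\medskip
{\it Step 2:} If $p$ is not bad, then $n$ has the required property.

Let $X$ be a manifold as in the statement, and let $a$ be the odd part of $d$. By Theorem \ref{first}, $dc=2ac_0$ with $c_0$ odd and $ac_0\equiv1$ modulo $M$. By Lemma \ref{known}, $c_0$ divides $np^2$. So $c_0=\pm rp^i$, where $r$ is a positive divisor of $n$ and $0\leq i\leq2$. As $n\equiv p\equiv1$ modulo $M$, we obtain
$$ar\equiv\pm1\quad\hbox{and}\quad n/r\equiv\pm a\pmod M,$$
the sign being that of $c$.

If $1<r<n$, the smaller of $r$ and $n/r$ makes $p$ bad. So $r$ is $1$ or $n$, and $a\equiv\pm1$ modulo $M$. Since $a\leq D<M-1$, this forces $a=1$ and $c>0$. Now $dc=2c_0$ and $d\geq2$ is a power of $2$, so $d=2$ and $c=c_0$.

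The inequality $c\leq n+1$ leaves the values $1$, $p$ and $n$ for $c$. By Theorem \ref{second}, $c\equiv n$ modulo $4M$, which excludes the first two. Hence $c=n$, and $X$ is the quadric by Lemma \ref{known}.
\end{proof}

\begin{remark}
The case $D=2$ shows that the homotopy version of Brieskorn's theorem holds for $\gg B/(\log B)^{5/2}$ dimensions up to $B$. All of them are congruent to $1$ modulo $8$. The method gives no rigidity statement for $n\equiv3$ modulo $4$.
\end{remark}

\end{document}
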